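\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator*{\ulim}{ulim}

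\title[Tight closure depends on the ground field]{Tight closure in equal characteristic zero depends on the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13L05, 14H60}
\keywords{Tight closure, Big Cohen-Macaulay algebras, Ultraproducts}

\begin{document}

\begin{abstract}
Hochster and Huneke attached a tight closure operation to every subfield $K$ of a Noetherian ring of equal characteristic zero, and left open whether it depends on $K$. We show that it does, already for a homogeneous ideal in a two-dimensional normal complete intersection. Two subfields of a field $L$ define the same operation on finitely generated $L$-algebras if and only if they have the same algebraic closure in $L$. In particular, equational tight closure is strictly smaller than tight closure over $\C$. The proof uses ultraproducts. It also shows that the tight closure of an ideal in a complete local domain depends on the coefficient field, and that the closure defined by Schoutens' big Cohen-Macaulay algebra depends on the isomorphism $\ulim_p\Fp\cong\C$.
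\end{abstract}

\maketitle

\section{Introduction}

Tight closure is an operation on ideals in rings of prime characteristic, introduced by Hochster and Huneke \cite{HH90}. They extended it to equal characteristic zero by reduction modulo $p$, see \cite{HH99}, \cite{Hoc96}. This extension requires the choice of a subfield $K$ of the ring. Elements of $K$ are specialized to finite fields, while all other elements are kept as variables. We write $\ba^{*K}$ for the resulting closure of an ideal $\ba$. It increases with $K$, and the smallest one, $\ba^{*\mathrm{eq}}=\ba^{*\Q}$, is called the equational tight closure. Whether these operations coincide was left open in \cite{HH99}, \cite{Hoc96}. To our knowledge, no example separating any two of them was known.

Schoutens \cite{Sch03}, \cite{Sch04} took a different route to characteristic zero. After choosing an ultrafilter on the set of primes and an isomorphism $\ulim_p\Fp\cong\C$, he defined the generic tight closure and a big Cohen-Macaulay algebra $\B(S)$ for a local domain $S$ essentially of finite type over $\C$. Important invariants are known to be independent of such choices. Yamaguchi \cite{Yam} proved that, in the log $\Q$-Gorenstein setting, the BCM test ideal associated to $\B(S)$ is the multiplier ideal. Epstein, McDonald, R.G.\ and Schwede \cite[Theorem C]{EMRS} described the tight closure of a parameter ideal modulo $p\gg0$ in terms of a resolution of singularities.

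For general ideals, the closest earlier results are the following. Brenner and Katzman \cite{BK} showed that membership in a tight closure can depend on the residue class of $p$. Brenner and Monsky \cite{BM} found a family in characteristic two in which membership holds on the generic fiber and fails on the closed fibers, see also \cite{BNS}. Neither phenomenon separates the operations $\ba^{*K}$. For this we need an element which lies in the tight closure on \emph{all} general closed fibers of a family, in all large characteristics, but not on the total space, however the base is shrunk in characteristic zero. We construct such an element.

\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $L$ be a field of characteristic zero, $\lambda\in L\setminus\{0,1\}$ and
\[
R=L[x,y,z,u]/(x^5+y^5+z^5,\ u^5-x^5-\lambda y^5).
\]
Put $I=(x^8,y^8,z^8)$, $f_0=x^7y^2u^3$, $f_1=x^2y^7u^3$, $g=f_1-f_0$ and
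\[
J=(x^{13},y^{13})I+(x^{13}g-y^{13}f_0,\ y^{13}g).
\]
Then, for a subfield $K\subseteq L$, we have $y^{13}f_0\in J^{*K}$ if and only if $\lambda$ is algebraic over $K$. In particular, $J^{*\mathrm{eq}}\subsetneq J^{*L}$ if $\lambda$ is transcendental over $\Q$.
\end{thm}

This determines all inclusions among the operations of Hochster and Huneke (Corollary \ref{classification}). The dimension of $R$ is the smallest possible.

The method resembles that of \cite{Yam}, where a class in top local cohomology is followed through the approximations of a ring, and the approximations are compared with the closed fibers of a model. We follow such a class after one Frobenius. For $p\equiv\pm2\pmod5$, the $p$-th powers of $f_0$ and $f_1$ give rise to classes $h_0(\lambda)\eta$ and $h_1(\lambda)\eta$. Here $\eta$ depends only on $p$ modulo $5$ and is not in the tight closure of zero, whereas the polynomials $h_0,h_1$ have degrees growing with $p$. Hence $f_0$ and $f_1$ satisfy a linear relation modulo $I^*$ on each closed fiber, but the relation moves with the fiber. The ideal $J$ is designed so that the obstruction to $y^{13}f_0\in J^*$ is the class of $h_1-h_0$ modulo $(h_1-h_0)^2$, which no single fiber can detect. Finally, a suitable ultraproduct of roots of $h_1-h_0$ is transcendental, so shrinking the base does not remove the obstruction.

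As an application, we show that tight closure over a coefficient field is not intrinsic to a complete local ring.

\begin{thm}[Theorem \ref{coefficient}]
There exist a three-dimensional complete normal local domain $S$ with residue field $\C$, an ideal $\ba\subseteq S$ and coefficient fields $K_1,K_2$ of $S$ such that $\ba^{*K_1}\neq\ba^{*K_2}$.
\end{thm}

The same computation applies to Schoutens' closures. By \cite{BK}, generic tight closure depends on the ultrafilter. We show that, for a fixed ultrafilter, both generic tight closure and contraction from $\B(S)$ can still depend on the isomorphism $\ulim_p\Fp\cong\C$ (Theorem \ref{B closure}).

Several ingredients in characteristic $p$ are borrowed. The use of syzygy bundles to compute tight closure is due to Brenner \cite{Bre03}. The Frobenius instability of the syzygy bundle of $x^2,y^2,z^2$ on Fermat curves was studied in \cite{Bre05}, and instability of this kind underlies \cite{BK}. Lemma \ref{gap} is a special case of a theorem of Han \cite{Han}, which we prove by the method of Monsky \cite{Mon}. Lemma \ref{negative} uses the arguments of Tango \cite{Tan} and Hara \cite{Hara}.

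The paper is arranged in the following way. Sections 2 and 3 collect what we need on tight closure and ultraproducts. In Section 4, we introduce the family of rings. In Section 5, we determine which combinations of $f_0$ and $f_1$ lie in $I^*$ in each characteristic $p\geq7$, and in Section 6 we deduce the result on $\B(S)$. Theorem \ref{intro main} is proved in Section 7, and its applications are given in Section 8. Section 9 contains remarks and a question.

\section{Preliminaries}

All rings are commutative with unity. In characteristic $p$, the letters $q,q'$ denote powers of $p$.

\subsection{Tight closure in positive characteristic}

\begin{defn}[\cite{HH90}]
Let $S$ be a Noetherian ring of characteristic $p>0$ and $S^\circ$ the complement of the union of its minimal primes. An element $f$ lies in the \emph{tight closure} $\ba^*$ of an ideal $\ba$ if there is $c\in S^\circ$ such that $cf^q\in\ba^{[q]}$ for all $q\gg0$.
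\end{defn}

Membership in a tight closure is preserved by any homomorphism $S\to S'$ that maps $S^\circ$ into $(S')^\circ$. Flat maps and inclusions of domains have this property. In a finite product of rings, tight closure is computed factor by factor. If $S$ is a domain with absolute integral closure $S^+$, then
\begin{equation}\label{sandwich}
f^q\in\ba^{[q]}\text{ for some }q\ \Longrightarrow\ f\in\ba S^+\ \Longrightarrow\ f\in\ba^*.
\end{equation}

\begin{lem}\label{graded}
Let $S=\bigoplus_{n\geq0}S_n$ be a Noetherian graded domain of characteristic $p>0$ with $S_0$ local, and let $\n$ be its homogeneous maximal ideal. If $\ba$ and $f$ are homogeneous and $f\in(\ba S_\n)^*$, then there is a nonzero homogeneous $c\in S$ such that $cf^q\in\ba^{[q]}$ in $S$ for all $q\gg0$.
\end{lem}
\begin{proof}
The ideals $\ba^{[q]}:f^q$ are homogeneous. Their associated primes lie in $\n$, so they are contracted from $S_\n$. Hence they contain a common nonzero element for $q\gg0$, and therefore all of its homogeneous components.
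\end{proof}

\subsection{Tight closure in equal characteristic zero}

Let $K$ be a field of characteristic zero. By an \emph{affine} $K$-algebra we mean a finitely generated one.

\begin{defn}[{\cite[Chapter 2]{HH99}}]\label{def affine}
Let $S$ be an affine $K$-algebra, $\ba\subseteq S$ an ideal and $f\in S$. A \emph{model} consists of a finitely generated $\Z$-subalgebra $A\subseteq K$, a finitely generated $A$-subalgebra $S_A\subseteq S$ with $f\in S_A$ and $S_A\otimes_AK=S$, and an ideal $\ba_A\subseteq S_A$ with $\ba_AS=\ba$. We write $f\in\ba^{*K}$ if there is a model such that
\[
f\in\bigl(\ba_A(S_A/\mu S_A)\bigr)^*\quad\text{for all maximal ideals $\mu$ of $A$.}
\]
\end{defn}

Since $A$ may be localized, it is equivalent to ask this for all $\mu$ in a dense open set. Enlarging $A$ changes the closed fibers only by extensions of finite fields, and two models agree after a common enlargement of the base. Thus, if $f\in\ba^{*K}$, then the condition holds for any given model after enlarging $A$.

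Hochster and Huneke extend $\ba^{*K}$ to Noetherian $K$-algebras. We only use excellent ones, for which (2) below may be taken as the definition.

\begin{prop}[{\cite[Chapters 2 and 3]{HH99}}]\label{HH}
Let $S$ be an excellent $K$-algebra, $\ba\subseteq S$ an ideal and $f\in S$.
\begin{enumerate}
\item If $S\to S'$ is a homomorphism of excellent $K$-algebras, then $\ba^{*K}S'\subseteq(\ba S')^{*K}$.
\item We have $f\in\ba^{*K}$ if and only if $f\in(\ba\cap S_0)^{*K}$ for some affine $K$-subalgebra $S_0\subseteq S$ containing $f$.
\item If $S$ is local, then $f\in\ba^{*K}$ if and only if $f\in(\ba\widehat S)^{*K}$.
\item If $K\subseteq L$ are subfields of $S$, then $\ba^{*K}\subseteq\ba^{*L}$.
\end{enumerate}
\end{prop}

\begin{rem}\label{union}
Suppose that $S$ is a directed union of affine $K$-subalgebras $S_i$ containing $f$ and generators $a_1,\dots,a_n$ of $\ba$. If $f\in\ba^{*K}$, then $f\in((a_1,\dots,a_n)S_i)^{*K}$ for all large $i$, by (1) and (2).
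\end{rem}

\section{Ultraproducts}

We refer to \cite{Sch03} and \cite[Section 3]{Yam} for details. Throughout the paper, we fix a non-principal ultrafilter on the set of primes which contains the infinite set $\{p\mid p\equiv\pm2\pmod5\}$. The phrase ``for almost all $p$'' refers to this ultrafilter. We put
\[
\Omega=\ulim_p\Fp .
\]
This is an algebraically closed field of characteristic zero with the cardinality of $\C$ (\cite[Theorem 2.4]{Sch03}). Hence any embedding of a finitely generated subfield of $\Omega$ into $\C$ extends to an isomorphism $\iota:\Omega\to\C$. We do not fix $\iota$.

\begin{lem}[{cf.\ \cite[Section 5]{Yam}}]\label{specialize}
Let $D$ be a finitely generated $\Z$-algebra and $\gamma:D\to\Omega$ a homomorphism. Then there are homomorphisms $\gamma_p:D\to\Fp$, for almost all $p$, such that $\gamma(d)=\ulim_p\gamma_p(d)$ for every $d\in D$.
\end{lem}
\begin{proof}
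Choose a finite presentation of $D$ and representatives of the images of the generators. Their $p$-th components satisfy the finitely many relations for almost all $p$.
\end{proof}

\begin{lem}\label{transcendental}
Let $\Sigma_p\subseteq\Fp$ be finite sets such that, for each $n$, we have $|\Sigma_p|\geq n$ for almost all $p$. Then $\ulim_p\Sigma_p$ contains an element transcendental over any given countable subfield of $\Omega$.
\end{lem}
\begin{proof}
Order each $\Sigma_p$. For a real number $0<s<1$, take the ultraproduct of the $\lceil s|\Sigma_p|\rceil$-th elements. Different $s$ give different elements, so $\ulim_p\Sigma_p$ is uncountable.
\end{proof}

\begin{defn}[\cite{Sch03}, \cite{Sch04}]
Let $S$ be a local domain essentially of finite type over $\C$, and choose $\iota:\Omega\cong\C$. Replacing each coefficient $a$ in a presentation of $S$ by the $p$-th component of $\iota^{-1}(a)$ gives local domains $S_p$ for almost all $p$, called \emph{approximations} of $S$. Elements and ideals have approximations in the same way. We put
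\[
\B(S)=\ulim_pS_p^+,\qquad
\ba^{*\mathrm{gen}}=\{f\in S\mid f_p\in\ba_p^*\text{ for almost all }p\}.
\]
\end{defn}

By \L o\'s's theorem, $f\in\ba\B(S)$ if and only if $f_p\in\ba_pS_p^+$ for almost all $p$.

\section{A family of two-dimensional graded rings}

\begin{setting}\label{setting}
Let $T$ be a Noetherian ring and $\lambda\in T$ an element such that $30\lambda(\lambda-1)$ is a unit. We consider the standard graded $T$-algebra
\[
R_T=T[x,y,z,u]/(x^5+y^5+z^5,\ u^5-x^5-\lambda y^5).
\]
We define $I,f_0,f_1,g,J$ by the formulas in Theorem \ref{intro main} and put $\theta=y^{13}f_0$. We write $X=x^5$, $Y=y^5$, $Z=z^5=-X-Y$ and $H_T=H^2_{(x,y)}(R_T)$.
\end{setting}

The ring $R_T$ is free over $T[x,y]$ with basis $z^iu^j$, $0\leq i,j\leq4$. Hence $H_T$ is a free $T$-module with basis
\[
\Bigl[\frac{z^iu^j}{x^ay^b}\Bigr],\qquad 0\leq i,j\leq4,\quad a,b\geq1,
\]
and its formation commutes with base change.

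Suppose that $T=k$ is a field, and let $C=\Proj R_k$. The linear forms $X,Y,Z,X+\lambda Y$ are pairwise independent, so at most one of $x,y,z,u$ vanishes at any point of $C$. The Jacobian criterion shows that $C$ is smooth. As $C$ is a complete intersection of two quintics in $\PP^3$, the ring $R_k=\bigoplus_nH^0(C,\sO_C(n))$ is a normal domain, $\omega_C\cong\sO_C(6)$ and $H_k=\bigoplus_nH^1(C,\sO_C(n))$. By freeness, $R_T$ is a domain whenever $T$ is.

Over $\C$, the annihilator in $H_\C$ of the multiplier ideal $(R_\C)_{\geq7}$ is the part of nonnegative degree. So the main theorem of \cite{Yam} says that classes of negative degree survive in the local cohomology of Schoutens' algebra. We need the following counterpart for individual primes. We write $F$ for the Frobenius action.

\begin{lem}\label{negative}
In Setting \ref{setting}, let $T=k$ be a field of characteristic $p\geq7$. Let $\eta\in H_k$ be nonzero of degree $-1$, and let $c\in R_k$ be nonzero and homogeneous. Then $cF^e(\eta)\neq0$ for all $e\gg0$.
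\end{lem}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $E_0$ be the divisor of $c$ on $C$, and put $E_{j+1}=\lfloor E_j/p\rfloor$. For $e\gg0$ we have $E_e=0$, and the map $cF^e$ on $H^1(\sO_C(-1))$ is the composite of the Frobenius maps
\[
H^1\bigl(\sO_C(-p^{e-j-1})(E_{j+1})\bigr)\longrightarrow H^1\bigl(\sO_C(-p^{e-j})(E_j)\bigr),\qquad 0\leq j<e.
\]
The exterior derivative embeds the cokernel of $\sO_C(E_{j+1})\to F_*\sO_C(E_j)$ in $F_*(\omega_C(2E_j))$. Thus the $j$-th map is injective if $\sO_C(6-p^{e-j})(2E_j)$ has negative degree. If $E_j=0$, this holds because $p\geq7$. For the finitely many other $j$, it holds when $e\gg0$.
\end{proof}

\section{The tight closure of $I$ in positive characteristic}

\subsection{Primes congruent to $\pm1$ modulo $5$}

\begin{lem}\label{gap}
Let $k$ be a field of characteristic $p\equiv\pm1\pmod5$ and $m=\lceil 8q/5\rceil$. Then every nonzero homogeneous syzygy of $X^m,Y^m,Z^m$ over $k[X,Y]$ has total degree at least $12q/5$ in $X,Y$.
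\end{lem}
\begin{proof}
We may assume that $k$ is algebraically closed. Write $(X_1,X_2,X_3)=(X,Y,Z)$. Let $N_1+N_2+N_3=0$, where the $N_i$ are forms of degree $n$, not all zero, and $X_i^m\mid N_i$. If the $N_i$ span a line, then $n\geq2m$ and we are done.

Otherwise $N_i=QP_i^{q'}$, where the $P_i$ are pairwise coprime forms of degree $d\geq1$ with sum zero and $P_1/P_2$ defines a separable map $\PP^1\to\PP^1$. If $q'>q$, then $n\geq pq$. So assume $q'\leq q$, and put $\alpha=8q/(5q')$. As $q/q'\equiv\pm1\pmod5$, the distance from $\alpha$ to $\Z$ is $2/5$. Let $e_i$ be the exponent of $X_i$ in $P_i$. The Riemann--Hurwitz formula gives $\sum_i(e_i-1)\leq2d-2$, and we have $\deg Q\geq q'\sum_i\max\{\alpha-e_i,0\}$. Therefore
\[
\frac{2n}{q'}\geq 3\alpha+\Bigl(2d-\sum_ie_i\Bigr)+\sum_i|\alpha-e_i|\geq3\alpha-1+\frac65>3\alpha.\qedhere
\]
\end{proof}

\begin{prop}\label{split primes}
In Setting \ref{setting}, let $T=k$ be a field of characteristic $p\equiv\pm1\pmod5$. Then $f_0,f_1\in I^*$.
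\end{prop}
\begin{proof}
Put $m=\lceil8q/5\rceil$. By the Hilbert--Burch theorem, the syzygy module of $X^m,Y^m,Z^m$ is free on generators of degrees $n_1\leq n_2$ with $n_1+n_2=3m$, and $k[X,Y]/(X^m,Y^m,Z^m)$ vanishes in degrees at least $n_2-1$. Lemma \ref{gap} gives $n_2\leq12q/5+3$. A monomial of degree $12q+26$ in $x,y,z,u$ is a multiple of a form in $X,Y$ of degree at least $(12q+26-16)/5=12q/5+2$. Hence $x^{26}f_i^q\in(X^m,Y^m,Z^m)R_k\subseteq I^{[q]}$ for all $q$.
\end{proof}

\subsection{Primes congruent to $\pm2$ modulo $5$}

\begin{setting}\label{inert}
Let $p\geq7$ be a prime of the form $5r+2$ or $5r+3$, and put $m=2r+1$ and $\ell=3r+1$. Thus $(2p,3p)=(5m-1,5\ell+1)$ in the first case, and $(2p,3p)=(5m+1,5\ell+4)$ in the second. We fix forms $G_1,G_2,G_3\in\F_p[X,Y]$ of degree $r$, not all zero, such that
\[
G_1X^m+G_2Y^m+G_3Z^m=0.
\]
They exist, since this is a system of $3r+2$ linear equations in $3r+3$ unknowns.
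\end{setting}

\begin{lem}\label{pade}
The forms $G_1,G_2,G_3$ have no common zero in $\PP^1$, and none of them is divisible by $X$, $Y$ or $Z$.
\end{lem}
\begin{proof}
Let $N_1,N_2,N_3$ be the three terms of the relation. They have degree $\ell<2m$, so they are pairwise linearly independent. As $\ell<p$, the Jacobian determinant $W$ of $N_1,N_2$ is nonzero. Up to sign, $W$ is the Jacobian of any two of the $N_i$, so it is divisible by $(XYZ)^{m-1}$. Both forms have degree $6r$. Hence $W$ is a constant multiple of $(XYZ)^{m-1}$.

If $X\mid G_1$, then $X^{m+1}\mid N_1$ and so $X^m\mid W$. If $X\mid G_i$ with $i=2$ or $3$, then $X^m$ divides the Jacobian of $N_1,N_i$. Both are impossible, and the same argument applies to $Y$ and $Z$. Any other common linear factor of the $G_i$ over $\Fp$ would divide $W$.
\end{proof}

For the rest of this section, $T$ is an $\F_p$-algebra as in Setting \ref{setting}. Define
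\[
(\sigma_1,\sigma_2,\sigma_3)=
\begin{cases}
(xG_1,\ yG_2,\ zG_3)&\text{if }p=5r+2,\\
(yzG_1,\ xzG_2,\ xyG_3)&\text{if }p=5r+3.
\end{cases}
\]
The $\sigma_i$ have degree $p-1$ and satisfy $x^{2p}\sigma_1+y^{2p}\sigma_2+z^{2p}\sigma_3=0$. Let $\tau$ be the vector with entries
\[
\tau_1=z^{3p}\sigma_2+y^{3p}\sigma_3,\qquad
\tau_2=z^{3p}\sigma_1+x^{3p}\sigma_3,\qquad
\tau_3=y^{3p}\sigma_1+x^{3p}\sigma_2 .
\]

\begin{lem}\label{tau}
We have $x^{8p}\tau_1+y^{8p}\tau_2+z^{8p}\tau_3=0$. If $T$ is a field, then $\tau$ vanishes nowhere on $C$.
\end{lem}
\begin{proof}
The coefficient of $\sigma_1$ in the sum is $(y^3z^3(Y+Z))^p=-(xyz)^{3p}x^{2p}$, and similarly for $\sigma_2,\sigma_3$. This proves the relation.

By Lemma \ref{pade}, $\sigma$ vanishes nowhere on $C$. The matrix expressing $\tau$ in terms of $\sigma$ has determinant $2(xyz)^{3p}$. By symmetry, it remains to consider a point where $x=0$ and $\tau=0$. There $yz\neq0$, and $\tau_3=0$ gives $\sigma_1=0$. Moreover,
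\[
z^{3p}\sigma_2+y^{3p}\sigma_3=y^{2p}\sigma_2+z^{2p}\sigma_3=0.
\]
This system has determinant $(Z-Y)^p=(2Z)^p\neq0$. So $\sigma=0$ at the point, a contradiction.
\end{proof}

For $q=p^e$ with $e\geq1$, we define an $R_T$-linear map
\[
\psi_q:R_T\to H_T,\qquad \psi_q(a)=\Bigl[\frac{a\,\tau_3^{q/p}}{x^{8q}y^{8q}}\Bigr].
\]
It kills $I^{[q]}$ by Lemma \ref{tau}, and $\psi_q(f^q)=F^{e-1}(\psi_p(f^p))$. To evaluate it, write $G_1=\sum_ja_jX^{r-j}Y^j$ and $G_2=\sum_jb_jX^jY^{r-j}$, and define polynomials in an indeterminate $\Lambda$ by
\[
h_0=\sum_{j=0}^ra_j\binom{\ell}{j}\Lambda^{\ell-j},\qquad
h_1=\sum_{j=0}^rb_j\binom{\ell}{j}\Lambda^{j}.
\]
Put $\eta=[u/xy]$ if $p=5r+2$, and $\eta=[zu^4/x^3y^3]$ if $p=5r+3$. In both cases $\eta$ is a basis element of $H_T$ of degree $-1$.

\begin{lem}\label{obstruction}
For $i=0,1$ and $q=p^e\geq p$, we have $\psi_q(f_i^q)=h_i(\lambda)^{q/p}F^{e-1}(\eta)$.
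\end{lem}
\begin{proof}
We may assume that $q=p$. Discarding the terms without a pole in $x$ or in $y$, we get
\[
\psi_p(f_0^p)=\Bigl[\frac{u^{3p}\sigma_1}{x^py^{3p}}\Bigr],\qquad
\psi_p(f_1^p)=\Bigl[\frac{u^{3p}\sigma_2}{x^{3p}y^p}\Bigr].
\]
Let $\xi$ be the fraction $u/xy$ or $zu^4/x^3y^3$ defining $\eta$. In both cases of Setting \ref{inert}, the two classes are
\[
\Bigl[\xi\,\frac{(X+\lambda Y)^\ell G_1}{X^rY^\ell}\Bigr]\quad\text{and}\quad
\Bigl[\xi\,\frac{(X+\lambda Y)^\ell G_2}{X^\ell Y^r}\Bigr].
\]
Here $\xi$ is multiplied by a Laurent polynomial in $X/Y$, and $[\xi\,(X/Y)^n]=0$ for $n\neq0$. The constant terms are $h_0(\lambda)$ and $h_1(\lambda)$.
\end{proof}

\begin{prop}\label{criterion}
In Settings \ref{setting} and \ref{inert}, let $T=k$ be a field of characteristic $p$ and $\n=(x,y,z,u)$. For $f=\alpha_0f_0+\alpha_1f_1$ with $\alpha_i\in k$, the following are equivalent:
\begin{enumerate}
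\item $f^{p^2}\in I^{[p^2]}$.
\item $f\in(I(R_k)_\n)^*$.
\item $\alpha_0^ph_0(\lambda)+\alpha_1^ph_1(\lambda)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (1) implies (2). Let $\beta$ be the left side of (3), so that $\psi_q(f^q)=\beta^{q/p}F^{e-1}(\eta)$. If (2) holds, Lemma \ref{graded} gives a nonzero homogeneous $c$ with $\beta^{q/p}cF^{e-1}(\eta)=0$ for $e\gg0$. Then $\beta=0$ by Lemma \ref{negative}.

Assume (3). Put $v=(x^{8p},y^{8p},z^{8p})$ and consider the sequence
\[
0\to\sS\to\sO_C(4p)^{\oplus3}\xrightarrow{\ v\ }\sO_C(12p)\to0.
\]
By Lemma \ref{tau}, we also have an exact sequence
\[
0\to\sO_C(1)\xrightarrow{\ \tau\ }\sS\xrightarrow{\ \pi\ }\sO_C(-1)\to0,
\]
where $\pi$ is defined by the cross product, $w\times\tau=\pi(w)v$. The connecting map of the first sequence sends $f^p$ to a class $\delta\in H^1(\sS)$. On the cover $\{x\neq0\}\cup\{y\neq0\}$, it is represented by
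\[
\frac{f^p}{x^{8p}y^{8p}}\,(y^{8p},-x^{8p},0).
\]
Since $\pi(y^{8p},-x^{8p},0)=-\tau_3$, we have $\pi(\delta)=-\psi_p(f^p)=0$. Thus $\delta$ comes from $H^1(\sO_C(1))$. Its Frobenius pullback comes from $H^1(\sO_C(p))$, which is zero because $p>6$. This pullback is the connecting image of $f^{p^2}$ for the Frobenius pullback of the first sequence. Hence $f^{p^2}\in I^{[p^2]}$.
\end{proof}

We next show that the relation in (3) really moves with $\lambda$. For $t\in\Fp^\times$, put
\[
\Sigma_p(t)=\{\lambda\in\Fp\setminus\{0,1\}\mid h_1(\lambda)=t\,h_0(\lambda)\neq0\}.
\]

\begin{lem}\label{count}
The set $\Sigma_p(t)$ is finite and has at least $r=\lfloor p/5\rfloor$ elements.
\end{lem}
\begin{proof}
By Lemma \ref{pade}, the coefficients $a_0,a_r,b_0,b_r$ are nonzero, and so are the binomial coefficients because $\ell<p$. Since $\ell-r=m$, the polynomials $h_0/\Lambda^m$ and $h_1$ have degree $r$ and nonzero constant terms. Let $d$ be the degree of their greatest common divisor.

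The rational function $\rho=h_0/h_1$ has degree $m+r-d$. It is separable, because it vanishes at $0$ to order $m$ and $0<m<p$. On $\PP^1$ it has at most $1+r-d$ distinct zeros and at most $1+r-d$ distinct poles. By the Riemann--Hurwitz formula, the fibers over $0$, $1/t$ and $\infty$ together contain at least $\deg\rho+2$ points. Hence
\[
|\rho^{-1}(1/t)|\geq(m+r-d+2)-2(1+r-d)=r+1+d.
\]
This finite set contains neither $0$ nor $\infty$. We obtain $\Sigma_p(t)$ by removing the point $1$ and at most $d$ common roots of $h_0$ and $h_1$.
\end{proof}

\section{Closures defined via ultraproducts}

\begin{thm}\label{B closure}
Let $a\in\C^\times$ and let $\lambda\in\C$ be transcendental over $\Q(a)$. Let $S$ be the localization of $R_\C$ at $(x,y,z,u)$ and $V=\C f_0+\C f_1$. Then there is an isomorphism $\iota:\Omega\to\C$ for which
\[
V\cap I\B(S)=V\cap(IS)^{*\mathrm{gen}}=\C\,(f_1-af_0).
\]
In particular, for a fixed transcendental $\lambda$, the ideals $I\B(S)\cap S$ and $(IS)^{*\mathrm{gen}}$ take uncountably many values as $\iota$ varies.
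\end{thm}
\begin{proof}
Embed $\Q(a)$ in $\Omega$, and let $a_\infty=\ulim_pa_p$ be the image of $a$. By Lemmas \ref{transcendental} and \ref{count}, there are $\lambda_p\in\Sigma_p(a_p^p)$, for almost all $p$, such that $\lambda_\infty=\ulim_p\lambda_p$ is transcendental over $\Q(a_\infty)$. Choose $\iota$ with $\iota(a_\infty)=a$ and $\iota(\lambda_\infty)=\lambda$. Then $S_p$ is the localization of $R_{\Fp}$, with parameter $\lambda_p$, at $(x,y,z,u)$.

Let $f=\alpha_0f_0+\alpha_1f_1\in V$. By \eqref{sandwich} and Proposition \ref{criterion}, each of the conditions $f_p\in IS_p^+$ and $f_p\in(IS_p)^*$ is equivalent to
\[
(\alpha_{0p}+a_p\alpha_{1p})^p\,h_0(\lambda_p)=0.
\]
Since $h_0(\lambda_p)\neq0$, this holds for almost all $p$ if and only if $\alpha_0+a\alpha_1=0$.
\end{proof}

\section{Dependence on the ground field}

We first show that $\theta=y^{13}f_0$ is in the tight closure of $J$ on every closed fiber.

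\begin{prop}\label{fibers}
In Setting \ref{setting}, if $T=k$ is a finite field, then $\theta\in J^*$.
\end{prop}
\begin{proof}
Note that $(x^{13},y^{13})I^*\subseteq J^*$. If $p\equiv\pm1\pmod5$, we are done by Proposition \ref{split primes}. Otherwise we are in Setting \ref{inert}, since $30$ is a unit. Put $P=h_1(\lambda)-h_0(\lambda)$.

If $P=0$, then $g\in I^*$ by Proposition \ref{criterion}, and so
\[
\theta=x^{13}g-(x^{13}g-y^{13}f_0)\in J^*.
\]
If $P\neq0$, choose $\alpha\in k$ with $\alpha^p=h_0(\lambda)/P$. Then $f_0-\alpha g\in I^*$ by the same proposition, and so $\theta=y^{13}(f_0-\alpha g)+\alpha y^{13}g\in J^*$.
\end{proof}

This fails along any arc through a point of $\Sigma_p(1)$.

\begin{prop}\label{arcs}
In Setting \ref{inert}, let $\lambda_0\in\Sigma_p(1)$. Let $T$ be a discrete valuation ring containing $\Fp$, and let $\lambda\in T$ be such that $\lambda-\lambda_0$ is a nonzero nonunit. Then $\theta\notin(J(R_T)_\n)^*$, where $\n$ is the homogeneous maximal ideal of $R_T$.
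\end{prop}
\begin{proof}
Let $\varpi$ be a uniformizer of $T$ and $P=h_1(\lambda)-h_0(\lambda)$. Then $h_0(\lambda)$ is a unit and $P\in\varpi T$. Moreover $P\neq0$, because $\lambda$ is transcendental over $\Fp$ and $h_1\neq h_0$.

Suppose that the assertion is false. By Lemma \ref{graded}, there is a nonzero homogeneous $c\in R_T$ such that, for every large $q=p^e$,
\[
c\,y^{13q}f_0^q=x^{13q}w+y^{13q}w'+b\,(x^{13q}g^q-y^{13q}f_0^q)+b'y^{13q}g^q
\]
for some $w,w'\in I^{[q]}$ and $b,b'\in R_T$. We may take $w,w'$ homogeneous of degree $12q+\deg c$, and $b,b'$ homogeneous of degree $\deg c$. The equation is then a relation on the regular sequence $x^{13q},y^{13q}$ with coefficients of degree $12q+\deg c$. For $q>\deg c$, both coefficients must vanish. Thus
\[
bg^q\in I^{[q]},\qquad (c+b)f_0^q-b'g^q\in I^{[q]}.
\]
Put $\zeta=F^{e-1}(\eta)$. Applying $\psi_q$ and Lemma \ref{obstruction}, we obtain
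\[
P^{q/p}\,b\zeta=0,\qquad h_0(\lambda)^{q/p}(c+b)\zeta=P^{q/p}\,b'\zeta.
\]
Since $H_T$ is free over $T$, the first equation gives $b\zeta=0$. The second then gives $c\zeta\in\varpi^{q/p}H_T$.

Write $c=\varpi^jc'$ with $c'\notin\varpi R_T$. For $q/p>j$, freeness yields $c'\zeta\in\varpi H_T$. So the nonzero image of $c'$ in $R_{T/\varpi T}$ kills $F^{e-1}(\eta)\in H_{T/\varpi T}$ for all $e\gg0$. This contradicts Lemma \ref{negative}.
\end{proof}

Ultraproducts carry this obstruction to characteristic zero.

\begin{prop}\label{transfer}
Let $K$ be a field of characteristic zero and $D$ a domain which is smooth over $K[\Lambda,1/\Lambda(\Lambda-1)]$. Form $R_D$ with parameter $\Lambda$. Let $\p$ be a prime ideal of $D$ with $\p\cap\Q[\Lambda]=0$, and let $s\in R_D$ be an element whose degree zero component $s_0$ is not in $\p$. Then
\[
\theta\notin(JR_D[1/s])^{*K}.
\]
\end{prop}
\begin{proof}
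Assume the contrary. Choose a finitely generated $\Z[1/30]$-subalgebra $A\subseteq K$ and a smooth $A[\Lambda,1/\Lambda(\Lambda-1)]$-algebra $D_A\subseteq D$ such that $D_A\otimes_AK=D$ and $s\in R_{D_A}$. After enlarging $A$, we may assume that $\theta$ is in the tight closure of $J$ in every closed fiber of $R_{D_A}[1/s]$ over $A$.

By Lemmas \ref{transcendental} and \ref{count}, there are $\lambda_p\in\Sigma_p(1)$, for almost all $p$, such that $\lambda_\infty=\ulim_p\lambda_p$ is transcendental over $\Q$. The image of $D_A$ in $D/\p$ is a finitely generated domain of characteristic zero in which $\Lambda$ is transcendental over $\Q$. It therefore embeds in $\Omega$ so that $\Lambda$ goes to $\lambda_\infty$. By Lemma \ref{specialize}, for almost all $p$ there is a homomorphism
\[
\gamma_p:D_A\to\Fp\quad\text{with}\quad\gamma_p(\Lambda)=\lambda_p,\quad\gamma_p(s_0)\neq0.
\]
Fix such a prime $p$ as in Setting \ref{inert}, and regard $\Fp$ as an $A$-algebra via $\gamma_p$. The kernel of $A\to\Fp$ is a maximal ideal. Put $D'=D_A\otimes_A\Fp$. By flat base change from a closed fiber, $\theta\in(JR_{D'}[1/s])^*$.

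The algebra $D'$ is smooth over $\Fp[\Lambda]$, and $\gamma_p$ defines a closed point of $\Spec D'$. The local ring $O$ at this point is regular. In $O$, the element $s_0$ is a unit and $\Lambda-\lambda_p$ is a nonzero nonunit. Let $T\supseteq O$ be the discrete valuation ring of the order valuation of $O$. It dominates $O$. With $\n$ denoting the homogeneous maximal ideals, we have homomorphisms
\[
R_{D'}[1/s]\longrightarrow(R_O)_\n\longrightarrow(R_T)_\n .
\]
The first is a localization and the second is an inclusion of domains. Hence $\theta\in(J(R_T)_\n)^*$, which contradicts Proposition \ref{arcs}.
\end{proof}

The next lemma is routine, and we include the argument for completeness.

\begin{lem}\label{algebraic}
Let $K\subseteq K'$ be an algebraic extension of fields of characteristic zero and $\ba$ an ideal of an excellent $K'$-algebra $S$. Then $\ba^{*K}=\ba^{*K'}$.
\end{lem}
\begin{proof}
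One inclusion is Proposition \ref{HH} (4). Let $f\in\ba^{*K'}$. We may assume that $S$ is affine over $K'$. Take a model $(A',S_{A'},\ba_{A'})$ as in Definition \ref{def affine}. By the primitive element theorem, we can enlarge $A'$ so that it is finite \'etale over a finitely generated $\Z$-subalgebra $A\subseteq K$ and $A'\otimes_AK$ is a subfield of $K'$. Then $S_{A'}$ is a model over $A$ of the affine $K$-subalgebra $S_{A'}\otimes_AK$ of $S$. Each closed fiber over $A$ is a finite product of closed fibers over $A'$. Hence $f\in\ba^{*K}$.
\end{proof}

\begin{thm}\label{main}
Let $K\subseteq L$ be fields of characteristic zero and $\lambda\in L\setminus\{0,1\}$. Then $\theta\in J^{*K}$ in $R_L$ if and only if $\lambda$ is algebraic over $K$.
\end{thm}
\begin{proof}
The ring $R_A$ with $A=\Z[\lambda,1/30\lambda(\lambda-1)]$ is a model of the affine $K(\lambda)$-algebra $R_{K(\lambda)}$. So $\theta\in J^{*K(\lambda)}$ by Proposition \ref{fibers}. If $\lambda$ is algebraic over $K$, then $\theta\in J^{*K}$ by Lemma \ref{algebraic}.

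Let $\lambda$ be transcendental over $K$. By generic smoothness, $L$ is the directed union of its smooth $K[\lambda,1/\lambda(\lambda-1)]$-subalgebras $D$. Hence $R_L$ is the directed union of the affine $K$-algebras $R_D$. If $\theta\in J^{*K}$, then $\theta\in(JR_D)^{*K}$ for some $D$ by Remark \ref{union}. This contradicts Proposition \ref{transfer} with $\p=0$ and $s=1$.
\end{proof}

\section{Subfields and coefficient fields}

\begin{cor}\label{classification}
Let $K_1,K_2$ be subfields of a field $L$ of characteristic zero. The following are equivalent:
\begin{enumerate}
\item Every element of $K_1$ is algebraic over $K_2$.
\item $\ba^{*K_1}\subseteq\ba^{*K_2}$ for every ideal $\ba$ of every excellent $L$-algebra.
\item $\ba^{*K_1}\subseteq\ba^{*K_2}$ for every homogeneous ideal $\ba$ of finite colength in every two-dimensional standard graded normal domain over $L$.
\end{enumerate}
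\end{cor}
\begin{proof}
If (1) holds, then $\ba^{*K_1}\subseteq\ba^{*K_1K_2}=\ba^{*K_2}$ by Proposition \ref{HH} (4) and Lemma \ref{algebraic}. Clearly (2) implies (3). If some $\lambda\in K_1$ is transcendental over $K_2$, then $\theta\in J^{*K_1}\setminus J^{*K_2}$ in $R_L$ by Theorem \ref{main}. Since $J$ contains $x^{21}$ and $y^{21}$, it has finite colength, and (3) fails.
\end{proof}

\begin{thm}\label{coefficient}
Let $\lambda\in\C$ be transcendental over $\Q$ and
\[
S=\C[[\varepsilon,x,y,z,u]]/(x^5+y^5+z^5,\ u^5-x^5-(\lambda+\varepsilon)y^5).
\]
Then $S$ is a three-dimensional complete normal local domain, and it has a coefficient field $K$ such that $\theta\in(JS)^{*K}\setminus(JS)^{*\C}$.
\end{thm}
\begin{proof}
Put $\Lambda=\lambda+\varepsilon$, $D=\C[\Lambda,1/\Lambda(\Lambda-1)]$ and $\p=(\Lambda-\lambda)D$. Then $S$ is the completion of $R_D$ at $\n=\p R_D+(x,y,z,u)$. The ring $R_D$ is flat over $D$ with normal fibers, so it is normal. By excellence, $S$ is a normal domain.

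Since $\lambda$ is transcendental, $\p\cap\Q[\Lambda]=0$, and so $\Q(\Lambda)$ is a subfield of $S$. In equal characteristic zero, every subfield of a complete local ring is contained in a coefficient field. Let $K$ be a coefficient field containing $\Q(\Lambda)$. There is a $K$-algebra homomorphism $R_K\to S$, where $R_K$ is formed with parameter $\Lambda$. Theorem \ref{main} and Proposition \ref{HH} (1) give $\theta\in(JS)^{*K}$.

If $\theta\in(JS)^{*\C}$, then $\theta\in(J(R_D)_\n)^{*\C}$ by Proposition \ref{HH} (3). By Remark \ref{union}, we get $\theta\in(JR_D[1/s])^{*\C}$ for some $s\notin\n$. This contradicts Proposition \ref{transfer}.
\end{proof}

\section{Further questions and remarks}

\begin{rem}
In a one-dimensional affine domain, the integral closure of an ideal is its contraction from the normalization. Every $\ba^{*K}$ lies between these two ideals (see \cite{HH99}). So the phenomenon of Theorem \ref{main} cannot occur in dimension one.
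\end{rem}

\begin{rem}
Over $L=\Q(\Lambda)$, Theorem \ref{main} separates the test on total spaces modulo $p$ from the test on closed fibers. The same family separates closed fibers from generic fibers. Let $\ba=I+(g)$.

For every $p\geq7$, we have $f_0\in\ba^*$ over $\F_p(\Lambda)$. For $p\equiv\pm1\pmod5$, this is Proposition \ref{split primes}. Otherwise, Proposition \ref{criterion} applies to $f_0-\alpha g$ with $\alpha^p=h_0/(h_1-h_0)$. It gives $f_0^{p^2}\in\ba^{[p^2]}$ over $\F_p(\Lambda^{1/p})$, and hence over $\F_p(\Lambda)$.

On the fibers over $\Sigma_p(1)$, however, $g\in I^*$ and $f_0\notin I^*=\ba^*$. By Lemma \ref{count}, the corresponding closed points are dense in $\Spec\Z[\Lambda]$. Therefore $f_0\notin\ba^{*L}$.
\end{rem}

Our rings do not have rational singularities, and the examples say nothing about the following question.

\begin{question}
Let $S$ be an affine $\C$-algebra in which $\ba^{*\mathrm{eq}}=\ba$ for every ideal $\ba$. Is $\ba^{*\C}=\ba$ for every ideal $\ba$?
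\end{question}

\begin{thebibliography}{99}

\bibitem{BNS} L.~Borevitz, N.~Nader, T.~J.~Sandstrom, A.~Shapiro, A.~Simpson and J.~Zomback, \emph{On localization of tight closure in line-$S_4$ quartics}, arXiv:2211.03220.

\bibitem{Bre03} H.~Brenner, \emph{Tight closure and projective bundles}, J. Algebra \textbf{265} (2003), 45--78.

\bibitem{Bre05} H.~Brenner, \emph{On a problem of Miyaoka}, in: Number fields and function fields---two parallel worlds, Progr. Math. \textbf{239}, Birkh\"auser, 2005, 51--59.

\bibitem{BK} H.~Brenner and M.~Katzman, \emph{On the arithmetic of tight closure}, J. Amer. Math. Soc. \textbf{19} (2006), 659--672.

\bibitem{BM} H.~Brenner and P.~Monsky, \emph{Tight closure does not commute with localization}, Ann. of Math. (2) \textbf{171} (2010), 571--588.

\bibitem{EMRS} N.~Epstein, P.~M.~McDonald, R.~R.G. and K.~Schwede, \emph{Closure operations induced via resolutions of singularities in characteristic zero}, arXiv:2504.05554.

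\bibitem{Han} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D. thesis, Brandeis University, 1991.

\bibitem{Hara} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem{Hoc96} M.~Hochster, \emph{The notion of tight closure in equal characteristic zero}, appendix to C.~Huneke, Tight closure and its applications, CBMS Regional Conf. Ser. in Math. \textbf{88}, Amer. Math. Soc., 1996.

\bibitem{HH90} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem{HH99} M.~Hochster and C.~Huneke, \emph{Tight closure in equal characteristic zero}, version of October 8, 2020, \url{https://dept.math.lsa.umich.edu/~hochster/tcz.pdf}.

\bibitem{Mon} P.~Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra \textbf{303} (2006), 373--381.

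\bibitem{Sch03} H.~Schoutens, \emph{Non-standard tight closure for affine $\C$-algebras}, Manuscripta Math. \textbf{111} (2003), 379--412.

\bibitem{Sch04} H.~Schoutens, \emph{Canonical big Cohen-Macaulay algebras and rational singularities}, Illinois J. Math. \textbf{48} (2004), 131--150.

\bibitem{Tan} H.~Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972), 73--89.

\bibitem{Yam} T.~Yamaguchi, \emph{Big Cohen-Macaulay test ideals in equal characteristic zero via ultraproducts}, arXiv:2207.04247.

\end{thebibliography}

\end{document}
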